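# A short proof of Brunswic's theorem on BTZ-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunswic proved that a flat 2+1 spacetime with massive particles is Cauchy-complete and Cauchy-maximal if and only if its maximal BTZ-extension is. We give a short proof from the definitions. It does not use the existence or uniqueness of maximal Cauchy extensions, and it reduces the surgery of Cauchy surfaces to two substitutions in a null coordinate. Cone angles are arbitrary, and there may be infinitely many singular lines.

## 1. Introduction

Our spacetimes are flat and three-dimensional, with massive particles and extreme BTZ lines, two of the singularities classified in [BBS]. Definitions are in §2. We write $X^\circ$ for the complement of the BTZ lines in a spacetime $X$.

**Theorem 1 (Brunswic).** *For a globally hyperbolic spacetime $M$, the following are equivalent.*

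*(i) $M^\circ$ is Cauchy-complete and Cauchy-maximal.*

*(ii) Some BTZ-extension of $M$ is Cauchy-complete and Cauchy-maximal.*

*(iii) The maximal BTZ-extension of $M$ is Cauchy-complete and Cauchy-maximal.*

The case $M=M^\circ$ is the main theorem of [B1], and the form above is [B2, Theorem 3]. I know of no other proofs.

The proof in [B1] rests on a general theory of singular spacetimes. It uses rigidity of singular charts (§1.4.3 there), Geroch's characterisation of global hyperbolicity (§2.1), and a singular version of the Choquet-Bruhat–Geroch theorem (§2.2), for which it refers to an adaptation of [S]. It also needs analytic criteria for a graph to be acausal, complete and Cauchy (§4.1). The later treatment [B2] likewise builds on rigidity and general causality theory, followed by surgery and gluing lemmas.

We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $N$ be a globally hyperbolic spacetime.*

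*(A) If $N$ is Cauchy-maximal, then $N^\circ$ is globally hyperbolic and Cauchy-maximal. If $N$ is also Cauchy-complete, so is $N^\circ$.*

*(B) If $N^\circ$ is Cauchy-complete and Cauchy-maximal, then $N$ is Cauchy-complete, and every Cauchy extension of $N$ is a BTZ-extension.*

*Proof of Theorem 1.* Every BTZ-extension $N$ of $M$ has $N^\circ=M^\circ$. So (A) gives (ii)⇒(i). The maximal BTZ-extension has no proper BTZ-extension, so (B) gives (i)⇒(iii). The implication (iii)⇒(ii) is trivial. ∎

The existence of the maximal BTZ-extension is a separate result [B1, Theorem 2], which statement (iii) presupposes. It plays no part in Theorem 2.

**What is new** is the proof, which uses none of the general theory listed above.

- A tube around a BTZ line is built by continuing one chart along parallel null lines. This replaces every use of the Choquet-Bruhat–Geroch theorem.
- The two surgeries are the substitutions $u\mapsto u+h(r)$ and $u\mapsto\varphi(u)$, applied to the given surface. They visibly preserve acausality and spacelikeness, so no boundary value problem or analytic criterion is needed.
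- One symmetric lemma shows that both surgeries preserve complete Cauchy surfaces. It includes the estimate needed for infinitely many lines.

The plan of doing surgery inside tubes, the profile $1/r$, and the gluing used for maximality in (A) are Brunswic's. Gluing along a common part and checking the Hausdorff property goes back to [CG]. Lemma 1 is classical for smooth spacetimes (compare [HE, Chapter 6]); we prove it in the singular case.

## 2. Definitions and basic causality

### Models

The *massive model* of angle $\alpha>0$ is the Lorentzian product of a time axis with the Euclidean cone of angle $\alpha$. Its causal order is given by $(t,z)\le(t',z')$ if and only if $d(z,z')\le t'-t$. For $\alpha=2\pi$ it is Minkowski space, which has no singular points.

The *BTZ model* $E_0$ is $\mathbb R\times\mathbb C$, with coordinates $(u,z)$, $z=re^{i\theta}$, and metric
$$ds^2=-2\,du\,dr+r^2d\theta^2 .$$
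It is singular on the *axis* $r=0$. In the notation of [B1], $u=\tau-r/2$.

Put $\xi=u+r\theta^2/2$ and $\eta=r\theta$. Then $ds^2=-2\,d\xi\,dr+d\eta^2$, so the universal cover of the regular part is the half-space $r>0$ of Minkowski space. The holonomy is parabolic and fixes only the multiples of $\partial_u$. These are therefore the only parallel vector fields around a point of the axis.

The squared Minkowski interval is $-2(u'-u)(r'-r)+rr'(\theta'-\theta)^2$. Hence $(u,z)\le(u',z')$ in $E_0$ if and only if either $z=z'$ and $u\le u'$, or
$$r<r'\quad\text{and}\quad u'-u\ \ge\ \delta(z,z'):=\frac{rr'\,|\theta'-\theta|^2}{2(r'-r)}, \tag{1}$$
where $|\theta'-\theta|\le\pi$ is the angular distance. In particular, $u$ and $r$ never decrease along causal curves. A graph $u=f(z)$ is acausal in $E_0$ exactly when
$$f(z')-f(z)<\delta(z,z')\quad\text{whenever } r<r'. \tag{2}$$

With $t=u+r$, (1) implies $|z'-z|\le t'-t$. So in every model, causal curves are 1-Lipschitz graphs over $t$. In every model the order is closed, the *vertical* lines $z=\text{const}$ are causal, and vertical translations are automorphisms. A *box* is the product of a vertical interval and a disc.

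### Spacetimes

A *spacetime* is a second countable Hausdorff space with charts in these models. Transition maps preserve the regular parts, where they are isometries preserving orientation and time orientation. Holonomy distinguishes BTZ points from massive points. An *extension* of $X$ is a spacetime containing $X$ as an open subset.

A *causal curve* is a continuous curve that is locally strictly increasing for the model orders. This does not depend on the charts, since each model order is locally the closure of the order of the regular part. The curve is *inextendible* if it has no endpoint in either direction.

A *BTZ line* is a component of the closed set of BTZ points. It is an inextendible causal curve. By (1), no causal curve can enter a BTZ line from outside. So every other inextendible causal curve $c$ of $X$ consists of a closed initial segment of a BTZ line, possibly empty, followed by an inextendible causal curve $c^\circ$ of $X^\circ$. Every inextendible causal curve of $X^\circ$ arises in this way.

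A *Cauchy surface* is a topological surface that every inextendible causal curve meets exactly once. A spacetime $X$ with a Cauchy surface is *globally hyperbolic*. For such an $X$:

- A *Cauchy extension* is an extension in which a Cauchy surface of $X$ remains Cauchy. The spacetime $X$ is *Cauchy-maximal* if it has no proper Cauchy extension.
- A *BTZ-extension* is a globally hyperbolic extension that adds only BTZ points.
- $X$ is *Cauchy-complete* if it has a Cauchy surface that is piecewise smooth and spacelike away from the singular points, and complete for its length metric.

We use completeness in its usual equivalent form: every divergent path has infinite length. Here a *path* is locally Lipschitz and avoids singular points, and *divergent* means that it eventually stays outside each compact subset.

Every singular line meets every Cauchy surface, so Cauchy extensions create no new types of singularity. Restricting the allowed angles, as in [B1], therefore changes nothing.

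### Two elementary lemmas

Choose a locally finite family of compact boxes $Q_k$ in $X$, and compact sets $Q'_k\subset\operatorname{int}Q_k$ that cover $X$. A *step* is a causal arc in $Q_k$ from $Q_k'$ to $\partial Q_k$, run towards the future or the past. By local finiteness, an infinite succession of steps has no endpoint. Using vertical steps, we can thus prolong any causal curve to an inextendible one.

Suppose that $x$ is joined to $y$ by finitely many upward vertical segments, possibly in different charts. Composing the corresponding translations gives a homeomorphism from a neighbourhood of $x$ to a neighbourhood of $y$ that moves each point into its causal future. We call this *sliding*.

**Lemma 1.** *Let $\Sigma$ be a Cauchy surface of $X$.*

*(a) In any chart, each point of $\Sigma$ lies in arbitrarily small boxes in which $\Sigma$ is a continuous graph over the disc.*

*(b) The sets $X^+$ and $X^-$ of points strictly in the causal future and past of $\Sigma$ are open, and they partition $X\setminus\Sigma$.*

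*(c) Let $c_n$ be causal curves joining points $x_n$ to $\Sigma$, with $x_n\to x$. After reparametrisation, a subsequence converges uniformly to a compact causal curve, possibly a point, joining $x$ to $\Sigma$.*

*Proof.* (a) In a box, vertical projection is injective on $\Sigma$. Apply invariance of domain.

(b) The partition follows from the definition of a Cauchy surface. From $x\in X^+$, follow vertical steps downwards until they meet $\Sigma$. Just before that, they pass through a point above the local graph, which is interior to $X^+$. Sliding back up shows that $x$ is interior too. The argument for $X^-$ is the same.

(c) Say the curves run from $x_n$ towards the past; the other case is the same. They lie in the closed set $\Sigma\cup X^+$. Choose $k$ with $x\in Q'_k$, and follow each $c_n$ until it ends or meets $\partial Q_k$. By Arzelà–Ascoli, a subsequence of these arcs converges to a causal arc. If infinitely many of these $c_n$ have ended, we are done. Otherwise the limit is a step, and we repeat from its endpoint. If this never stopped, the limit steps would form a past-inextendible causal curve in $\Sigma\cup X^+$. But such a curve must cross $\Sigma$ into $X^-$. ∎

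Call an open subset $X$ of a spacetime $Y$ *full* if every inextendible causal curve of $Y$ meets it in a nonempty interval.

**Lemma 2.** *(a) A Cauchy surface of $X$ is a Cauchy surface of $Y$ if and only if $X$ is full in $Y$.*

*(b) Suppose that every BTZ line of $Y$ meets $X$ in a nonempty final segment. Then $X$ is full in $Y$ if and only if $X^\circ$ is full in $Y^\circ$.*

*Proof.* Let $c$ be an inextendible causal curve of $Y$.

(a) Each component of $c\cap X$ is inextendible in $X$, so it meets the surface exactly once.

(b) We may assume that $c$ is not a BTZ line. Let $\beta$ be its BTZ part. If $\beta$ misses $X$, then $c\cap X=c^\circ\cap X^\circ$. Otherwise $\beta\cap X$ is a final segment of $\beta$, and $c^\circ$ begins in $X$ because $X$ is open. In both cases $c\cap X$ is a nonempty interval if and only if $c^\circ\cap X^\circ$ is. ∎

## 3. Tubes

**Lemma 3.** *Let $j$ be a local isomorphism from an open subset of $E_0$ to a spacetime, defined along $\ell=[a,b)\times\{z\}$, where $b\le\infty$. Suppose that $j(\ell)$ has a future endpoint $q$ that is not massive. Then $b<\infty$, and $j$ can be continued along $[a,b]\times\{z\}$.*

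*Proof.* Take a box about $q$, in a Minkowski chart if $q$ is regular. Increase $a$ so that $j(\ell)$ lies in the box. Near each point of $\ell$, the map $j$ sends $\partial_u$ to a parallel field $w\ne0$. If $q$ is regular, $w$ is a constant vector. If $q$ is a BTZ point, then $j(\ell)$ lies on the axis, so $w$ is a constant vertical vector.

In both cases $w$ is the same all along $\ell$, translations by multiples of $w$ are automorphisms of the model, and locally
$$j(x+s\,\partial_u)=j(x)+s\,w .$$
Since $j(\ell)$ converges, $b$ is finite. The same formula, with $x$ in a small horizontal disc about $(a,z)$, defines the continuation. ∎

Let $\Sigma$ be a Cauchy surface of $N$. Let $B=(-\varepsilon,\varepsilon)\times\{r<R\}$ be a box about a BTZ point of $\Sigma$, in which $\Sigma$ is a graph $u=g(z)$. Call this graph the *base*. In $E_0$, put
$$H=(-\varepsilon,\infty)\times\{r<R\},\qquad T(\rho)=\{r\le\rho,\ u\ge g(z)\}\quad(0<\rho<R).$$
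A subset of $H$ is a *past set* if, with any point, it contains all earlier points of $H$.

**Lemma 4.** *There is a Cauchy extension $Y=N\cup H$ of $N$ in which the chart $B$ is prolonged to the chart $H$. Moreover, $N\cap H$ is a past set of $H$, and each $T(\rho)$ is closed in $Y$.*

*Proof.* Let $\Omega\subset H$ be the union of all open cylinders $(-\varepsilon,b)\times V$ over which the inclusion $B\to N$ continues as a local isomorphism. Two continuations agree on their overlap, because they send regular verticals to geodesics with the same initial data. We obtain a local isomorphism $j:\Omega\to N$. It maps points above the base into $N^+$ and points below it into $N^-$.

For $x\in H$, let $P(x)$ be the compact set of points $y\le x$ on or above the base. Put
$$U=\{x\in H: P(x)\subset\Omega\}.$$
Then $B\subset U\subset\Omega$, and $U$ is a past set. It is open, since the order is closed and the sets $P(x')$, for $x'$ near $x$, lie in one compact subset of $H$. We shall glue $H$ to $N$ along $U$.

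*Step 1: $j$ is injective on $U$, and $\overline{j(U)}\cap N^+$ has no massive point.*

Let $x\in U$ lie above the base. Every past-directed causal curve from $j(x)$ to $\Sigma$ lifts to a curve from $x$ to the base. Indeed, a partial lift cannot reach the base before the curve reaches $\Sigma$. It therefore stays in the compact set $P(x)\subset U$, and can be continued.

If $j(x)=j(x')$, lift one such curve from both points. The lifts end at the same point of the base, so they coincide, and $x=x'$.

Suppose that $q\in\overline{j(U)}\cap N^+$ is massive. Take $m\in N^+$ slightly earlier on its singular line. The causal future of $m$ is a neighbourhood of $q$, so it contains some $j(x)$ with $x\in U$. Lifting a curve from $j(x)$ through $m$ to $\Sigma$ gives $m\in j(U)$. This is impossible, as $E_0$ has no massive points.

*Step 2: if $x_n\in U\cap T(\rho)$ and $j(x_n)$ converges in $N$, then a subsequence of $x_n$ converges in $U$.*

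Consider any points $y_n=(u_n,z_n)\in P(x_n)$ with $z_n\to z$ and $u_n\to b\le\infty$. We claim that $b<\infty$ and $(b,z)\in\Omega$.

Suppose not. Let $\ell$ be the maximal vertical segment in $\Omega$ rising from the base over $z$. All its points have height less than $b$. Join the base to $y_n$ vertically, and then $y_n$ to $x_n$ by a causal curve. These curves lie in $U$. By Lemma 1(c), a subsequence of their images converges to a compact causal arc in $\overline{j(U)}$. This arc contains $j(\ell)$, so $j(\ell)$ has a future endpoint in $\overline{j(U)}\cap N^+$. By Step 1 and Lemma 3, $\ell$ is bounded and can be prolonged within $\Omega$. This contradiction proves the claim.

Taking $y_n=x_n$ along a subsequence, we may assume that $x_n\to x\in\Omega$. By (1), every $y\in P(x)$ above the base is a limit of points $y_n\in P(x_n)$: if $y$ is vertically below $x$, translate $x_n$ downwards; otherwise lower $y$ by suitable amounts tending to zero. The claim now gives $P(x)\subset\Omega$, that is, $x\in U$.

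*Step 3: gluing.*

By Step 2, the graph of $j|_U$ is closed in $H\times N$. So gluing $H$ to $N$ by $j|_U$ gives a Hausdorff space $Y$, which is a spacetime with $N\cap H=U$. The set $T(\rho)$ is closed in $H$, and $T(\rho)\cap N$ is closed in $N$ by Step 2. Hence $T(\rho)$ is closed in $Y$.

A causal curve that meets the closed set $Y\setminus N=H\setminus U$ stays in it afterwards, because $U$ is a past set. A causal curve contained in $H\setminus U$ has $u\ge\varepsilon$, so it has a past endpoint in $H$. Thus $N$ is full in $Y$, and Lemma 2(a) applies. ∎

## 4. Exchanging caps and cusps

In this section, assume that each BTZ point of $\Sigma$ has a box for which Lemma 4 gives $Y=N$.

These points form a closed discrete set. We can therefore choose closed *tubes* $T_i=\{r\le\rho_i,\ u\ge g_i\}\subset N$, one for each point, such that their bases are disjoint and locally finite, and
$$\sum_i\rho_i<\infty .$$

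A past-directed causal curve starting in $T_i$ stays there until it reaches the base, since $r$ cannot increase. An inextendible causal curve meets $\Sigma$ only once. Hence **it meets at most one tube, in an interval that begins on the base**. In particular, the tubes are disjoint. By Lemma 1(c), they are locally finite.

A *cap* in $T_i$ is the graph of a continuous function $k\ge g_i$ on $\{r\le\rho_i\}$ that satisfies (2). A *cusp* is the graph of a continuous function $f\ge g_i$ on $\{0<r\le\rho_i\}$ that satisfies (2) and tends to $+\infty$ as $r\to0$.

**Lemma 5.** *Let $K\subset N$ and $S\subset N^\circ$ be surfaces that coincide outside the tubes. Suppose that each $K\cap T_i$ is a cap, each $S\cap T_i$ is a cusp, and the two agree near $r=\rho_i$.*

*(a) $K$ is a Cauchy surface of $N$ if and only if $S$ is a Cauchy surface of $N^\circ$.*

*(b) If both are piecewise smooth and spacelike, then $S$ is complete if and only if $K$ and all the cusps are complete.*

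*Proof.* (a) A BTZ line meets $K$ exactly once, at the centre of a cap. It remains to show that any other inextendible causal curve $c$ meets $K$ and $S$ equally often. Only its interval in a tube matters.

On that interval, $c$ starts on or below both graphs (put $f(0)=+\infty$). By acausality, it meets each graph at most once and stays above it afterwards. So it meets a graph exactly when it finishes on or above it.

If $u$ is bounded on the interval, then $c$ leaves through $r=\rho_i$, where the graphs agree. Otherwise $u\to\infty$. Since $c$ is not a BTZ line, $r$ is then eventually bounded away from zero, and $c$ finishes above both graphs.

(b) Let $F$ be either surface, and let $C$ be their common part obtained by deleting the interiors of the caps or cusps. Caps are compact. So it suffices to show that $F$ is complete if and only if $C$ and all the $F\cap T_i$ are. These sets are closed in $F$, which gives one direction.

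Conversely, suppose that they are complete, and let $\gamma$ be a divergent path of finite length in $F$. It eventually avoids each boundary circle $\Gamma_i=F\cap T_i\cap\{r=\rho_i\}$. It cannot end up inside $F\cap T_i$, so it leaves each tube for good.

Start $\gamma$ at a point of $C$. Each time it reaches a new tube $T_i$, replace the portion up to its last visit to $T_i$ by an arc of $\Gamma_i$. The circles are locally finite and each is used at most once, so the result is a divergent path in $C$. On $\Gamma_i$ we have $dr=0$, so $\Gamma_i$ has length $2\pi\rho_i$. The new path thus has length at most $\operatorname{length}(\gamma)+2\pi\sum\rho_i<\infty$, a contradiction. ∎

## 5. Proof of Theorem 2

### Part (A)

Let $\Sigma$ be a Cauchy surface of $N$. If $N$ is Cauchy-complete, choose it piecewise smooth, spacelike and complete. Since $N$ is Cauchy-maximal, Lemma 4 always gives $Y=N$, and §4 applies.

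*From caps to cusps.* Choose smooth nonincreasing functions $h_i$ on $(0,\rho_i]$, equal to $1/r$ near $0$ and to $0$ near $\rho_i$. Form $S$ from $\Sigma$ by replacing each base $u=g_i$ with
$$u=g_i+h_i(r).$$
Adding a nonincreasing function of $r$ preserves (2), so this graph is a cusp. The set $S$ is a surface because the tubes are closed, disjoint and locally finite. By Lemma 5(a), it is a Cauchy surface of $N^\circ$.

The substitution $u\mapsto u+h_i(r)$ pulls the metric back to
$$ds^2+2|h_i'(r)|\,dr^2 .$$
So if $\Sigma$ is piecewise smooth and spacelike, $S$ is too, and its length element is at least $|dr|/r$ near $r=0$. The cusps are then complete. By Lemma 5(b), $S$ is complete if $\Sigma$ is.

*Maximality.* Let $M'$ be a Cauchy extension of $N^\circ$. By Lemma 2(a), $S$ is a Cauchy surface of $M'$, so $M'$ has no BTZ points. Glue $N$ to $M'$ along $N^\circ$, and call the result $N'$.

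If $N'$ were not Hausdorff, some sequence $x_n\in N^\circ$ would converge both in $M'$ and to a BTZ point of $N$. Slide the $x_n$ along that BTZ line into its tube, and then move them vertically up to the cusp. This joins $x_n$, by causal curves in $N^\circ$, to points of the cusp with $r\to0$. Since the tube is closed, these points have no convergent subsequence in $S$. This contradicts Lemma 1(c) in $M'$.

So $N'$ is a spacetime, and $(N')^\circ=M'$. By Lemma 2, it is a Cauchy extension of $N$. Hence $N'=N$ and $M'=N^\circ$. ∎

### Part (B)

Let $S$ be a piecewise smooth, spacelike, complete Cauchy surface of $N^\circ$. We first observe:

> (∗) Every BTZ point of $N$ has a neighbourhood whose regular points lie strictly in the past of $S$.

Indeed, take a chart centred at the point. The causal curve $s\mapsto(u,z)=(s,s)$, for small $s>0$, is past-inextendible in $N^\circ$. It therefore contains a point strictly in the past of $S$. By (1), the causal past of that point is a neighbourhood of the origin. This proves (∗).

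*The tubes lie in $N$.* Let $\Sigma$ be any Cauchy surface of $N$. About a BTZ point of $\Sigma$, choose the box $B$ inside a neighbourhood given by (∗). Let $Y=N\cup H$ be the extension from Lemma 4, and fix $\rho<R$.

For $0<|z|\le\rho$, the vertical ray rising from the base over $z$ has no future endpoint in $Y$, because $T(\rho)$ is closed. Its part in $N$ is an initial segment, which is future-inextendible in $N^\circ$ and starts in the past of $S$. So it meets $S$ at exactly one height $f(z)$.

The function $f$ is locally Lipschitz, since the spacelike pieces of $S$ are transverse to the verticals. It satisfies (2), since $S$ is acausal and $N\cap H$ is a past set. In particular, $f$ is a decreasing function of $r$ along each radius.

Follow $S$ over one radius towards $r=0$. This path diverges in $S$, so it has infinite length. Along it,
$$ds=\sqrt{2\,|du|\,|dr|}\le|du|+|dr|,$$
and both $u$ and $r$ are monotone. Hence $u\to+\infty$ along the path.

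By (1), the past set $N\cap H$ therefore contains the whole axis of $H$. So all BTZ points of $Y$ lie in $N$, and Lemma 2 shows that $Y^\circ$ is a Cauchy extension of $N^\circ$. By maximality, $Y^\circ=N^\circ$, and hence $Y=N$. Thus §4 applies.

*From cusps to caps.* We have seen that $S\cap T_i$ is a graph $u=f_i$ satisfying (2). Applying (∗) at arbitrarily high points of the axis shows that $f_i\to+\infty$ as $r\to0$. So this graph is a cusp.

Choose $a_i$ larger than both $\max g_i$ and $\max_{r=\rho_i}f_i$. Choose a smooth function $\varphi_i$, bounded above, with $0<\varphi_i'\le1$ and $\varphi_i(u)=u$ for $u\le a_i$. Form $K$ from $S$ by replacing each cusp with the graph
$$u=\varphi_i\circ f_i ,$$
extended continuously by $\sup\varphi_i$ at $r=0$.

This graph lies in $T_i$ and agrees with the cusp near $r=\rho_i$. It satisfies (2), because $\delta\ge0$ and $\varphi_i$ is strictly increasing and 1-Lipschitz. So it is a cap. The substitution $u\mapsto\varphi_i(u)$ pulls the metric back to
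$$\varphi_i'\,ds^2+(1-\varphi_i')\,r^2d\theta^2 ,$$
so $K$ is piecewise smooth and spacelike. By Lemma 5, $K$ is a complete Cauchy surface of $N$.

*Cauchy extensions of $N$.* Let $N'$ be one. By Lemma 2(a), each BTZ line of $N'$ meets $N$ in a single BTZ line of $N$. The latter ends with the axis of a tube, which has no future endpoint in $N'$ by Lemma 3. It is therefore a final segment of the line of $N'$.

By Lemma 2, $(N')^\circ$ is a Cauchy extension of $N^\circ$, and so equals $N^\circ$. Thus $N'$ is a BTZ-extension of $N$. ∎
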